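\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\vx}[1]{\mathsf{#1}}

\title{Matrix models for the descendant potentials of orbifold curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
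\maketitle

\begin{abstract}
We prove a Kontsevich-type formula for the twisted and stationary descendant Gromov--Witten invariants of an arbitrary orbifold curve, in all genera. For every Fano orbifold line, including those of types $E_6$, $E_7$, $E_8$, the model has four matrices and a single-trace potential with finitely many terms. For the elliptic orbifold lines mirror to the simple elliptic singularities, the twisted descendants are again given by a single-trace potential. For $\PP^1_{3,3,3}$ it is a cubic whose coefficients are theta functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's proof \cite{K} of Witten's conjecture \cite{W} expresses the generating function of intersection numbers on $\overline{\mathcal M}_{g,n}$, after the Miwa substitution, as the asymptotic expansion of a matrix integral with an external field. Alexandrov and Milanov \cite{AM} asked how far formulas of this kind reach in Gromov--Witten theory and in singularity theory. They are known for the simple singularities of type $A$ \cite{AvM,KMMMZ} and of type $D$ \cite{AM}, for the stationary sector of $\PP^1$ \cite{ADKMV,A,BR}, and, by recent work of Alexandrov--Huang--Yang \cite{AHY}, for the projective line with two orbifold points. In these cases the generating function is a tau-function of the KP or the 2-component BKP hierarchy, and the matrix integral is equivalent to a determinant or a Pfaffian. The absence of such a fermionic description is the obstacle identified in \cite{AM} for type $E$.

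The same obstacle appears for the lines $\PP^1_{a_1,a_2,a_3}$ with three orbifold points. Put
\[
\kappa:=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1 .
\]
The Fano lines ($\kappa>0$) are governed by Kac--Wakimoto hierarchies \cite{MST}, which have types $E_6$, $E_7$, $E_8$ for the triples $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. The three elliptic lines ($\kappa=0$) are quotients of elliptic curves. They are mirror to the simple elliptic singularities \cite{MR,KS}, and their integrable structure is studied in \cite{Mi}.

In this paper we construct matrix models for all of these targets, as special cases of a formula valid for every orbifold curve. The action is read off from a closed curve immersed in the target, and the integrable hierarchy of the target is not used. We now give the statements.

\subsection{The descendant potential in the Miwa parametrization}

Let $\cX$ be a compact connected effective complex orbifold curve. Fix distinct points $x_0,\dots,x_k\in\cX$, $k\ge1$, with isotropy groups of orders $a_0,\dots,a_k\geq 1$. There may be further orbifold points. For $1\le r<a_j$ let $\phi_{j,r}$ be the unit of the twisted sector of age $r/a_j$ at $x_j$, so that $(\phi_{j,r},\phi_{j,a_j-r})=1/a_j$. Put $\phi_{j,a_j}:=\omega/a_j$, where $\omega$ is the class of an ordinary point. The total descendant potential is
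\[
\cD(\bt)=\exp\Big(\sum_{g,n,d}\frac{\hbar^{2g-2}q^d}{n!}\,
\langle \bt(\psi),\dots,\bt(\psi)\rangle_{g,n,d}\Big).
\]

Let $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$ have distinct non-zero entries, and choose diagonal matrices $Z_0,\dots,Z_k$ with $Z_j^{a_j}=\Lambda$. Put $\epsilon_0:=-1$ and $\epsilon_j:=1$ for $j\ge1$. The \emph{Miwa parametrization} is the substitution $\bt=\bt_0+\dots+\bt_k$, where
\begin{equation}\label{miwa}
\bt_j(\psi)=\epsilon_j\hbar\sum_{r=1}^{a_j}\sum_{m\ge0}
\Big(\frac r{a_j}\Big)_m\Tr\big(Z_j^{-a_jm-r}\big)\,\phi_{j,r}\,\psi^m
\end{equation}
and $(x)_m=x(x+1)\cdots(x+m-1)$. We write $\cD(Z)$ for the resulting value of $\cD(\bt)/\cD(0)$. The coefficient of each monomial $q^d\hbar^l$ in $\cD(Z)$ is a polynomial in the entries of the $Z_j^{-1}$.

The roots $Z_j$ are chosen independently of each other. Hence, as $N\to\infty$, the coefficients of the twisted classes in \eqref{miwa} become independent variables. So do the coefficients of $\omega$, provided that $\sum_j\epsilon_j/a_j\ne0$.

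\subsection{Matrix model}\label{sec:mm}

Choose closed disks $D_0,\dots,D_k\subset\cX$ such that $D_j$ contains $x_j$ in its interior and contains no other orbifold point. We require that $D_1,\dots,D_k$ are disjoint, and that $D_j$ meets $D_0$ in a single boundary point $v_j$, with $v_1,\dots,v_k$ in counterclockwise order on $\partial D_0$. Orient $\partial D_0$ counterclockwise and the other circles clockwise. We view the union of the circles as one oriented immersed curve $\gamma$ with transverse double points $v_1,\dots,v_k$ and $2k$ edges. For $k=1$ it is a figure eight, and for $k=3$ it is a three-leaf clover. Cutting $\cX$ along $\gamma$ gives the disks $D_j$, which have corners at the double points, and one \emph{outer face} $F$.

A \emph{convex surface} is a compact oriented surface $\Sigma$ with corners, and without orbifold points, together with an orientation-preserving immersion $\Sigma\to\cX$ such that
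\begin{enumerate}
\item[(i)] the boundary of $\Sigma$ is mapped to $\gamma$;
\item[(ii)] a neighborhood of each corner of $\Sigma$ is mapped homeomorphically onto a neighborhood of a corner of one of the disks $D_j$.
\end{enumerate}
Immersions are understood in the orbifold sense: over a point of order $a$ the map has the form $z\mapsto z^a$. We denote by $d(\Sigma)$ the degree over $F$.

Each boundary circle $C$ of $\Sigma$ runs either always along $\gamma$ or always against it. We call it \emph{positive} or \emph{negative} accordingly. Let $A,X_1,\dots,X_k$ be $N\times N$ matrices and put
\[
E:=e^{A/2k}.
\]
Going around a positive circle, write from left to right $E$ for each edge and $X_j$ for each corner at $v_j$. Let $w(C)$ be the trace of this word. For a negative circle write $E^{-1}$ and $-X_j$ instead, and let $w(C)$ be minus the trace. The action of our model is
\begin{equation}\label{action}
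S(A,X):=\sum_{\Sigma}\frac{q^{d(\Sigma)}\hbar^{-\chi(\Sigma)}}{|\Aut\Sigma|}\prod_{C\subset\partial\Sigma}w(C),
\end{equation}
where the sum is over isomorphism classes of connected convex surfaces with non-empty boundary. There are finitely many of them in each degree. At $q=0$ we have $S=W_0/\hbar$, where
\[
W_0=-\sum_{j=0}^k\frac{\epsilon_j}{a_j}\Tr U_j^{a_j},\qquad
U_0:=X_1EX_2E\cdots X_kE,\qquad U_j:=-X_jE^{-1}\quad(j\ge1).
\]

Let $[dA]$ and $[dX_j]$ be the flat measures, and put
\[
\widetilde{[dA]}:=J(A)\,[dA],\qquad
J(A):=\prod_{i<l}\frac{\sinh\frac12(\alpha_i-\alpha_l)}{\frac12(\alpha_i-\alpha_l)},
\]
where the $\alpha_i$ are the eigenvalues of $A$. We expand at the point
\begin{equation}\label{saddle}
A=A_0,\qquad X_j=-Z_je^{A_0/2k},\qquad\text{where}\quad e^{A_0}=(-1)^kZ_0Z_1^{-1}\cdots Z_k^{-1}.
\end{equation}
Here $A_0$ is any diagonal logarithm in which no two entries differ by a non-zero multiple of $2\pi\ii$, and $\ii:=\sqrt{-1}$.

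\begin{theorem}\label{t1}
The point \eqref{saddle} is a non-degenerate critical point of $W_0-\Tr\Lambda A$, and
\[
\cD(Z)\sim\frac1{\cN}\int\widetilde{[dA]}\,\prod_{j=1}^k[dX_j]\;
\exp\Big(S(A,X)-\frac1\hbar\Tr\Lambda A\Big).
\]
The factor $\cN$ is the Gaussian approximation to the integral at $q=0$, and is given by \eqref{norm}.
\end{theorem}

The symbol $\sim$ means that the integrand is expanded in powers of $q$, and that each coefficient is integrated by the formal steepest descent method at \eqref{saddle}.

For a general target, surfaces of all topological types may occur in \eqref{action}. The double points of $\gamma$ are there to exclude them when the target is not hyperbolic.

\begin{theorem}\label{t2}
Let $\cX=\PP^1_{a_1,a_2,a_3}$ and $k=3$. Let $x_1,x_2,x_3$ be the three special points and let $x_0$ be an ordinary point.

a) If $\kappa>0$, then $S=W/\hbar$, where $W$ is the trace of a non-commutative polynomial in $X_1,X_2,X_3,E^{\pm1}$ with coefficients in $\QQ[q]$.

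b) If $\kappa=0$, then $S=W/\hbar+S_1(A)$. Here $W$ is a single trace, homogeneous of degree $1$ for the grading $\deg X_j=1/a_j$. The term $S_1$ is a double trace which does not depend on $X$ or $\hbar$.
\end{theorem}

In part b) the factor $e^{S_1}$ can be regarded as a part of the measure. For $\PP^1_{3,3,3}$ both terms have a closed form.

\begin{theorem}\label{t3}
For $\cX=\PP^1_{3,3,3}$ we have
\[
\cD(Z)\sim\frac1{\cN}\int\widetilde{[dA]}\,[dX_1][dX_2][dX_3]\;
\prod_{m\ge1}\det\big(1-q^{3m}e^A\otimes e^{-A}\big)\;e^{(W-\Tr\Lambda A)/\hbar},
\]
where, with $E=e^{A/6}$,
\[
W=\frac13\sum_{n\in\ZZ}\ \sum_{j\in\ZZ/3}q^{n(n-1)/2}\,
\Tr\big(X_jE^{2n-1}X_{j+n}E^{2n-1}X_{j+2n}E^{2n-1}\big).
\]
\end{theorem}

\begin{remark}
In Theorem \ref{t2} we have $\sum_j\epsilon_j/a_j=\kappa$. Thus in the Fano case the model generates the descendants of all classes other than the unit, as do the known models for $\PP^1$. In the elliptic case it generates all descendants of the twisted classes, while the coefficients of $\omega$ cancel. Theorem \ref{t1} recovers these if one adds a disk around an ordinary point, but Theorem \ref{t2} does not apply to the resulting action.
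\end{remark}

\begin{remark}
Viewing Kontsevich-type models as open string field theories is an idea of Gaiotto--Rastelli \cite{GR} and of Aganagic et al.\ \cite{ADKMV}; see also \cite{HLL,Ba}. Polygons bounded by an immersed curve in an orbifold line were counted by Seidel \cite{Se} and by Cho--Hong--Lau \cite{CHL}. For scalar $A$, the potential in Theorem \ref{t3} is a Sklyanin superpotential, whose origin in such counts is known from \cite{AZ,CHL}. What is new here is that, with a matrix holonomy and an external field, these counts produce the closed descendant invariants in all genera.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:smooth} contains the key step: smoothing all double points of $\gamma$ changes $e^S$ by a total derivative in the matrices $X_j$. The smoothed integrand depends only on the conjugacy classes of $U_0,\dots,U_k$. In Section \ref{sec:eig} we show that the integral of such a function splits into $k+1$ eigenvalue integrals. In Section \ref{sec:GW} we identify the latter with relative invariants and prove Theorem \ref{t1}. The results quoted from Gromov--Witten theory are the degeneration formula, the Gromov--Witten/Hurwitz correspondence, and the model of \cite{AHY} for a line with one orbifold point. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{sec:lines}. The last section contains two-matrix examples and some checks.

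\section{Smoothing the double points}\label{sec:smooth}

In this section we compare convex surfaces with surfaces bounded by the smoothing of $\gamma$. The result is an all-genus version, in complex dimension one, of the invariance of disk counts under Lagrangian surgery (see Palmer--Woodward \cite{PW}). The device of opening a slit at a non-convex corner is borrowed from combinatorial Floer theory \cite{Ch,Ab}.

\subsection{An interpolating sum}

Near a double point $v_j$ we number the half-edges and name the quadrants as follows:
\[
\begin{array}{ccc}
3\nwarrow & \vx O & \nearrow 4\\
\vx L & v_j & \vx R\\
1\nearrow & \vx I & \nwarrow 2
\end{array}
\]
The curve $\gamma$ passes from $1$ to $4$ and from $2$ to $3$. The quadrant $\vx L$ is a corner of $D_0$, the quadrant $\vx R$ is a corner of $D_j$, and $\vx I$, $\vx O$ are corners of $F$. In local formulas we write $X$ for $X_j$.

A \emph{sheet} is a connected finite orbifold covering, without orbifold points, of one of $D_0,\dots,D_k,F$. In particular, a sheet over $D_j$ is a polygon of degree $a_j$. A \emph{diagram} consists of the following data:
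\begin{enumerate}
\item[(i)] a finite, possibly empty, collection of sheets;
\item[(ii)] a gluing of some pairs of their sides, where the two sides in a pair lie over opposite banks of the same edge of $\gamma$; the remaining sides are called \emph{free};
\item[(iii)] a partition of the set of all corners into \emph{vertices}.
\end{enumerate}
A vertex is a set of corners over one double point, of one of the ten types in the table below. The name of a type lists its corners. Any two of these which share a half-edge are glued along it, and all other sides at the vertex are free.

Free sides are oriented so that the sheet lies on their left. A free side is \emph{positive}, with label $E$, if this is the orientation of $\gamma$. Otherwise it is \emph{negative}, with label $E^{-1}$. At each vertex the free sides are joined by labelled \emph{passages}. Each type also has a weight, which depends on a parameter $\tau$.
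\[
\begin{array}{c|c|l||c|c|l}
\text{type}&\text{weight}&\text{passages}&\text{type}&\text{weight}&\text{passages}\\ \hline
\vx L&1&1\to3:\ X&\vx R&1&4\to2:\ -X\\
\vx{LO}&1&1\to4:\ 1&\vx{RO}&1&3\to2:\ 1\\
\vx{LI}&1-\tau&2\to3:\ 1&\vx{RI}&1-\tau&4\to1:\ 1\\
\vx{LIO}&\tau&2\to4:\ -X^{-1}&\vx{RIO}&\tau&3\to1:\ X^{-1}\\
\vx{IO}&\tau&2\to4:\ -X^{-1},\quad 3\to1:\ X^{-1}&\vx{LRIO}&1&\text{none}
\end{array}
\]

The free sides and the passages form circles. A circle contributes the trace of the product of its labels, with a minus sign if all of its sides are negative. Put
\[
\chi:=\sum_{\text{sheets}}\chi(\text{sheet})-\#\{\text{free sides and glued pairs}\}+\#\{\text{vertices}\}.
\]
The weight of a diagram of degree $d$ over $F$ is the product of $q^d\hbar^{-\chi}/|\Aut|$, the weights of its vertices, and the contributions of its circles. Let $\Xi_\tau$ be the sum of the weights of all diagrams.

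A polygon over $D_j$ can be glued only to sheets over $F$. So there are finitely many connected diagrams in each degree, and those of degree $0$ are single polygons. It follows that $\Xi_\tau$ belongs to the space
\[
\mathcal R:=e^{W_0/\hbar}\cdot\CC\big[\tau,\hbar^{\pm1},\text{entries of }E^{\pm1},X_1^{\pm1},\dots,X_k^{\pm1}\big][\![q]\!].
\]
The corners $\vx I$ and $\vx O$ alternate along the boundary of $F$, so every sheet has equally many of each. Therefore every diagram satisfies
\begin{equation}\label{balance}
\#\vx{LO}+\#\vx{RO}=\#\vx{LI}+\#\vx{RI}.
\end{equation}

Let $\cX^\circ$ be obtained from $F$ by joining its two corners at each $v_j$ with a band. It is the complement in $\cX$ of $k+1$ disjoint open disks around the points $x_j$. Its Hurwitz series is
\[
\cH(p^{(0)},\dots,p^{(k)}):=\sum_{Y}\frac{q^{\deg Y}\hbar^{-\chi(Y)}}{|\Aut Y|}\prod_{j=0}^kp^{(j)}_{\mu_j(Y)} .
\]
The sum is over all orbifold coverings $Y\to\cX^\circ$ by possibly disconnected surfaces without orbifold points. The partition $\mu_j(Y)$ records the degrees of the circles over the $j$-th boundary circle, and $p_\mu:=\prod_ip_{\mu_i}$. Let $\cH_0$ be the value of $\cH$ at $p^{(j)}_m=\delta_{m,a_j}/\hbar$.

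\begin{lemma}\label{le:ends}
We have $\Xi_0=\cH_0\,e^{S}$ and $\Xi_1=e^{W_0/\hbar}\,\cH(p^{(0)},\dots,p^{(k)})$, where in the second formula
\begin{equation}\label{pU}
p_m^{(j)}=\frac{\delta_{m,a_j}}\hbar+\epsilon_j\Tr U_j^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
The seven types which survive at $\tau=0$ are the local pictures of a convex surface cut along the preimage of $\gamma$. They describe a corner, a smooth boundary point, or an interior point. The components with boundary give $e^S$. The closed components are coverings of $\cX$, and they give $\cH_0$.

At $\tau=1$ the types $\vx{LI}$ and $\vx{RI}$ disappear, and by \eqref{balance} so do $\vx{LO}$ and $\vx{RO}$. The vertices then match the corners $\vx I$ with the corners $\vx O$. Sheets over $F$ together with such a matching are the same thing as a covering $Y\to\cX^\circ$. The remaining types allow exactly two options for each boundary circle of $Y$. It may be glued to the whole boundary of a polygon over $D_j$, which requires degree $a_j$ and gives a factor $1/\hbar$. Or it may be free, and then by the table a circle of degree $m$ contributes $\epsilon_j\Tr U_j^{-m}$. The polygons which are not glued to $Y$ give $e^{W_0/\hbar}$.
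\end{proof}

\subsection{The derivative is a divergence}

\begin{proposition}\label{prop:div}
There exist $N\times N$ matrices $V_1,\dots,V_k$ with entries in $\mathcal R$ such that
\[
\frac{\partial\,\Xi_\tau}{\partial\tau}=-\operatorname{div}V,\qquad
\operatorname{div}V:=\sum_{j=1}^k\sum_{b,c=1}^N\frac{\partial(V_j)_{bc}}{\partial(X_j)_{bc}}.
\]
\end{proposition}

\begin{proof}
Call the vertices of the table \emph{ordinary}. We also need \emph{special} vertices. A special vertex is a set of corners over one double point, some of them glued along half-edges, with labelled passages matching the arriving free sides to the departing ones. It has weight $1$ and counts as one vertex in $\chi$. A circle may now contain sides of both signs. As before, it gets a minus sign only if it is entirely negative. All sums are weighted by $1/|\Aut|$, so distinguishing a vertex amounts to summing over its choices.

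Let $\vx O$ be the special vertex formed by a single corner $\vx O$, with the passage $3\to4$ labelled $X^{-1}$. Let $\vx I$ be formed by a single corner $\vx I$, with the passage $2\to1$ labelled $1$. The first passage leads from a negative side to a positive one, and the second from a positive side to a negative one. Hence, if the special vertices of a diagram are one $\vx O$ and one $\vx I$, they lie on the same circle. Let $M$ be the product of the labels of that circle, read from $\vx I$ to $\vx I$. We define $V_j$ as $\hbar$ times the sum of the weights of all such diagrams with $\vx I$ over $v_j$, in which $\Tr M$ is replaced by the matrix $M$.

We use the following notation.
\begin{itemize}
\item For a special vertex $P$, let $\langle P\rangle$ be the sum over diagrams whose special vertices are one $P$ and one $\vx O$, in arbitrary positions.
\item For an ordinary type $P$, let $\langle P\rangle_0$ be the sum over ordinary diagrams with a distinguished vertex of type $P$, whose weight is replaced by $1$.
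\item If an ordinary type $P$ has two corners glued along the half-edge $i\in\{1,2\}$, let $P^i$ be the special vertex obtained by undoing this gluing and joining the two new free sides by a passage labelled $1$. We call this passage a \emph{U-turn}.
\end{itemize}
Both brackets are extended linearly. From the table,
\begin{equation}\label{dtau}
\partial_\tau\Xi_\tau=\langle\vx{LIO}+\vx{RIO}+\vx{IO}-\vx{LI}-\vx{RI}\rangle_0 .
\end{equation}

\emph{Step 1: the divergence.}
The derivative acts on one label $X^{\pm1}$ at a time. In a circle other than that of $M$, it replaces $X$ by $M$, or $X^{-1}$ by $-X^{-1}MX^{-1}$. Inside $M$, it turns $M_1XM_2$ into $\Tr M_1\Tr M_2$, and $M_1X^{-1}M_2$ into $-\Tr(M_1X^{-1})\Tr(X^{-1}M_2)$.

These rules have a common description. Mark the sides of $\vx I$ by primes, and let $y\to z$ be the passage on which the derivative acts, at a vertex $P$. Then $P$ and $\vx I$ merge into one vertex, and the passages $y\to z$, $2'\to1'$ are replaced by $y\to1'$, $2'\to z$. The factor $\hbar$ in $V_j$ accounts for the loss of a vertex. If the side $y$ is positive, the number of negative circles does not change. If $y$ is negative, this number changes by one, which produces a minus sign.

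Denote the resulting combination of vertices, signs included, by $\partial P$. We find
\[
\partial\vx L=\vx{LI}^1,\qquad\partial\vx R=\vx{RI}^2,\qquad\partial\vx O=-\vx{IO}.
\]
In the remaining three cases we list the passages, all of which have the label $X^{-1}$:
\begin{align*}
\partial\vx{LIO}&=(2\to1',\ 2'\to4),\qquad\qquad
\partial\vx{RIO}=(3\to1',\ 2'\to1),\\
\partial\vx{IO}&=(2\to1',\ 2'\to4,\ 3\to1)-(2'\to1,\ 2\to4,\ 3\to1').
\end{align*}
The two terms of $\partial\vx{IO}$ differ only in the names of the two corners $\vx I$, so they cancel. Thus
\begin{equation}\label{step1}
\operatorname{div}V=Q-\langle\vx{IO}\rangle_0,\qquad
Q:=\langle\vx{LI}^1+\vx{RI}^2\rangle+\tau\langle\partial\vx{LIO}+\partial\vx{RIO}\rangle .
\end{equation}

\emph{Step 2: closing a slit.}
Consider the sum over all U-turns, each $P^i$ being taken with the weight of $P$:
\begin{equation}\label{uturns}
(1-\tau)\langle\vx{LI}^1+\vx{RI}^2\rangle+\tau\langle\vx{LIO}^1+\vx{RIO}^2\rangle+\langle\vx{LRIO}^1+\vx{LRIO}^2\rangle.
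\end{equation}
A U-turn joins two free sides which lie over opposite banks of one edge. Glue these two sides. At the head of the edge, $P^i$ becomes the ordinary vertex $P$. At the tail, the two sides start from two different vertices, because neither an ordinary vertex nor $\vx O$ has two free sides over the same half-edge. Merge these two vertices, and compose the two passages adjacent to the glued sides. (If the edge is a loop, one of the two vertices may be $P$. This makes no difference.)

One edge and one vertex are lost, so $\chi$ is unchanged. The word of the circle loses the factor $EE^{-1}$. The operation is reversible. Hence \eqref{uturns} equals the sum over all merged pairs, each taken with the product of the weights of its two members. The pairs merged along the half-edges $3$ and $4$ are, respectively,
\[
\begin{array}{c|cccc}
&\vx{RO}&\vx{RIO}&\vx{IO}&\vx O\\ \hline
\vx L&B&\vx{LRIO}^1&\vx{LIO}^1&\vx{LO}\\
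\vx{LI}&\vx{LRIO}^2&B'&-\partial\vx{LIO}&-\vx{LIO}
\end{array}
\qquad
\begin{array}{c|cccc}
&\vx{LO}&\vx{LIO}&\vx{IO}&\vx O\\ \hline
\vx R&-B&\vx{LRIO}^2&\vx{RIO}^2&\vx{RO}\\
\vx{RI}&\vx{LRIO}^1&-B'&-\partial\vx{RIO}&-\vx{RIO}
\end{array}
\]
Here $B$ is the chain of corners $\vx L,\vx O,\vx R$ with the passage $1\to2$ labelled $X$, and $B'$ is the chain $\vx I,\vx L,\vx O,\vx R,\vx I$ with the passage $2\to1$ labelled $X^{-1}$. Each entry is obtained by multiplying two labels. In the last column of each table the vertex $\vx O$ is used up, and we obtain ordinary diagrams. In the last column of the second table the circle becomes entirely negative, and the resulting minus sign has been included.

The terms with $B$ cancel, and so do the terms with $B'$. Therefore \eqref{uturns} is equal to
\begin{multline*}
\langle\vx{LRIO}^1+\vx{LRIO}^2\rangle+\tau\langle\vx{LIO}^1+\vx{RIO}^2\rangle
-\tau(1-\tau)\langle\partial\vx{LIO}+\partial\vx{RIO}\rangle\\
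+\langle\vx{LO}+\vx{RO}\rangle_0-(1-\tau)\langle\vx{LIO}+\vx{RIO}\rangle_0 .
\end{multline*}
Comparing the two expressions we get
\[
(1-\tau)Q=\langle\vx{LO}+\vx{RO}\rangle_0-(1-\tau)\langle\vx{LIO}+\vx{RIO}\rangle_0.
\]

\emph{Step 3: conclusion.}
By \eqref{balance}, $\langle\vx{LO}+\vx{RO}\rangle_0=(1-\tau)\langle\vx{LI}+\vx{RI}\rangle_0$. Dividing by $1-\tau$ gives
\[
Q=\langle\vx{LI}+\vx{RI}-\vx{LIO}-\vx{RIO}\rangle_0.
\]
Together with \eqref{dtau} and \eqref{step1}, this proves the proposition.
\end{proof}

\section{Reduction to eigenvalues}\label{sec:eig}

Our next task is to integrate $\Xi_1$. Unless stated otherwise, all integrals are formal steepest descent expansions at a non-degenerate critical point. Such expansions are invariant under holomorphic changes of coordinates, vanish on total derivatives, and satisfy Fubini's theorem.

We write $\doteq$ for equality up to a factor $C\hbar^me^{c/\hbar}$, where $C\neq0$ is a numerical constant and the whole factor is independent of the amplitude and of any remaining integration variables. For a diagonal matrix $u$ put
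\[
\Delta(u):=\prod_{i<l}(u_l-u_i),\qquad\delta(u):=\Delta(u)\,(\det u)^{-(N-1)/2}.
\]

\subsection{Two orbital integrals}

Let $\pi_i(g)$ be the ratio of the leading principal minors of $g$ of sizes $i$ and $i-1$. For $g$ near an invertible diagonal matrix define
\[
h(g):=\prod_{i=1}^N\pi_i(g)^{\lambda_i/\hbar-\rho_i},\qquad\rho_i:=\tfrac{N+1}2-i .
\]
If $b$ is lower triangular and $n$ is upper unitriangular, then
\begin{equation}\label{equiv}
h(bgn)=h(b)\,h(g).
\end{equation}
Let $dg$ be an invariant volume form on the quotient of $GL_N$ by the diagonal torus.

\begin{lemma}\label{le:orb}
Let $\alpha$ and $u$ be diagonal matrices with distinct entries, with $u$ invertible. Then $g=1$ is a non-degenerate critical point for both integrals below, and
\[
\int dg\;e^{\Tr(\Lambda g\alpha g^{-1})/\hbar}\doteq\frac{e^{\Tr(\Lambda\alpha)/\hbar}}{\Delta(\Lambda)\Delta(\alpha)},\qquad
\int dg\;h(gug^{-1})\doteq\frac{\prod_iu_i^{\lambda_i/\hbar}}{\Delta(\Lambda)\,\delta(u)} .
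\]
\end{lemma}

\begin{proof}
By torus invariance the Hessians split into blocks indexed by the pairs $i<l$. A computation in $GL_2$ shows that these blocks are non-zero multiples of $(\lambda_i-\lambda_l)(\alpha_i-\alpha_l)$ and $(\lambda_i-\lambda_l)(u_i-u_l)$ respectively. After division by the Gaussian term, all coefficients of the expansions are rational in $\Lambda,\alpha,u$. So it suffices to treat a Zariski dense set of parameters.

Take $\Lambda,\alpha,u$ real and strictly decreasing, with $u>0$ and $\lambda_i-\rho_i\in\ZZ$, and let $1/\hbar$ run over the positive odd integers. On the real form $U(N)/U(1)^N$ each phase has a unique maximum, at $g=1$. The formal expansions are therefore the asymptotic expansions of the integrals over $U(N)$.

The first of these integrals is given by the Harish-Chandra--Itzykson--Zuber formula. In the second, $h$ is the highest weight matrix coefficient of the irreducible representation of highest weight $\Lambda/\hbar-\rho$. By Schur's lemma its average over the conjugacy class is the character divided by the dimension. By Weyl's formulas this is a constant multiple of $\det(u_i^{\lambda_l/\hbar})/\big(\delta(u)\Delta(\Lambda/\hbar)\big)$. In both cases only the diagonal term of the determinant contributes to the asymptotic expansion.
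\end{proof}

\subsection{Factorization}

For a polynomial $f\in\CC[p_1,p_2,\dots]$ let $f(U_j)$ denote its value under the substitution \eqref{pU}. Define
\[
I_j(f):=\int\prod_{i=1}^N\Big(du_i\;u_i^{\epsilon_j\lambda_i/\hbar-1/2}\,e^{-\epsilon_ju_i^{a_j}/a_j\hbar}\Big)\Delta(u)\,f(U_j)\big|_{U_j=u},
\]
where the expansion is at $u=Z_j$.

\begin{proposition}\label{prop:fact}
The point \eqref{saddle} is a non-degenerate critical point of $W_0-\Tr\Lambda A$. For all polynomials $f_0,\dots,f_k$ we have
\[
\int\widetilde{[dA]}\prod_{j=1}^k[dX_j]\;e^{(W_0-\Tr\Lambda A)/\hbar}\prod_{j=0}^kf_j(U_j)
\doteq\prod_{j=0}^k\frac{I_j(f_j)}{\Delta(\Lambda)} .
\]
\end{proposition}

\begin{proof}
For $j\ge1$ replace $U_j$ by its conjugate $E^{2j-2}U_jE^{2-2j}$, keeping the same name. Then
\[
G:=e^{-A}=(-1)^k\,U_0^{-1}U_1\cdots U_k .
\]
By the choice of $A_0$, the exponential map is locally invertible at $A_0$. So $U_0,\dots,U_k$ are local coordinates, in which \eqref{saddle} is the point $U_j=Z_j$.

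Let $dU$ denote the Haar form on $GL_N$. At fixed $A$ we have $[dX_j]\doteq(\det E\det U_j)^NdU_j$. Moreover $dG\doteq J(A)^2[dA]$, and $dG\doteq dU_0$ at fixed $U_1,\dots,U_k$. Since $(\det E)^{2k}=\pm\det U_0/\prod_{j\ge1}\det U_j$, our integral becomes
\begin{equation}\label{int1}
\int\prod_{j=0}^kdU_j\,\Phi_j(U_j)\;\frac{e^{-\Tr\Lambda A/\hbar}}{J(A)},\qquad
\Phi_j(U_j):=(\det U_j)^{N/2}e^{-\epsilon_j\Tr U_j^{a_j}/a_j\hbar}f_j(U_j).
\end{equation}
We compare it with
\begin{equation}\label{int2}
\int\prod_{j=0}^kdU_j\,\Phi_j(U_j)\;h(G).
\end{equation}

Let us first compute \eqref{int2}. Write $U_0^{-1}U_1\cdots U_{k-1}=bn$, with $b$ and $n$ as in \eqref{equiv}. Then
\[
h(bnU_k)=h(bn)\,h(nU_kn^{-1}).
\]
The form $dU_k\,\Phi_k(U_k)$ is invariant under conjugation, so the substitution $U_k\mapsto n^{-1}U_kn$ separates $U_k$ from the other variables. Repeating this, we split \eqref{int2} into the product of the integrals $\int dU\,\Phi_j(U)h(U^{\epsilon_j})$.

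The matrix $Z_j$ has distinct entries. Near it we can write $U=gug^{-1}$ and $dU\doteq\delta(u)^2\,dg\prod_idu_i/u_i$. By Lemma \ref{le:orb}, the $j$-th factor is $\doteq I_j(f_j)/\Delta(\Lambda)$. The same computation shows that $U_j=Z_j$ is a non-degenerate critical point for \eqref{int2}.

Suppose now that the entries of $A_0$ are distinct. Use the coordinates $A=g\alpha g^{-1}$ and $U_j=g\widetilde U_jg^{-1}$ $(j\geq1)$, with $\alpha$ diagonal. In \eqref{int1} and \eqref{int2} only the last factor depends on $g$. Since $J(\alpha)=\delta(e^\alpha)/\Delta(\alpha)$, Lemma \ref{le:orb} shows that the integration over $g$ gives the same result in both cases, namely
\[
\frac{e^{-\Tr\Lambda\alpha/\hbar}}{\Delta(\Lambda)\,\delta(e^{\alpha})}.
\]
Hence the critical point is non-degenerate for \eqref{int1} as well, and the two integrals agree.

If some entries of $A_0$ coincide, add $\eta\Tr U_0^{a_0+1}/(a_0+1)$ to $W_0$, and modify $I_0$ accordingly. The critical point moves to $U_0=Z_0\big(1-\eta Z_0/a_0+O(\eta^2)\big)$. As the entries of $Z_0$ are distinct, the entries of $A_0$ become distinct for small $\eta\ne0$, and the argument above applies. The leading term of the resulting identity, for $f_j=1$, shows that the Hessian determinant of \eqref{int1} has a non-zero limit as $\eta\to0$. So the critical point is non-degenerate at $\eta=0$, and the identity holds there by continuity.
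\end{proof}

\section{Gromov--Witten invariants}\label{sec:GW}

In this section we interpret the integrals $I_j$ geometrically and prove Theorem \ref{t1}.

\subsection{Degeneration}

Let $\PP^1_{a,1}$ be the line with one orbifold point, of order $a$. Its disconnected invariants relative to an ordinary point define a linear functional on $\CC[p_1,p_2,\dots]$:
\[
\cK_{\bt}(p_\mu):=|\Aut\mu|\prod_i\mu_i\;\sum_{g,n}\frac{\hbar^{2g-2+\ell(\mu)}}{n!}\,
\langle\bt(\psi),\dots,\bt(\psi)\,|\,\mu\rangle^\bullet_{g,n}.
\]
We use the conventions of \cite{OP}, in which the relative points are unordered.

Degenerate $\cX$ so that each $x_j$ moves to its own component $\PP^1_{a_j,1}$, and put the insertions $\bt_j$ on that component. The central component carries no insertions. The virtual dimension of its space of relative maps is the total ramification away from the relative points, which is positive unless the map is an orbifold covering there. Its relative potential is therefore $\cH$. The degeneration formula \cite{AF} reads
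\begin{equation}\label{degen}
\cD(\bt_0+\dots+\bt_k)=(\cK_{\bt_0}\otimes\dots\otimes\cK_{\bt_k})(\cH).
\end{equation}
In the same way $\cK_0(p_\mu)=\prod_i(\delta_{\mu_i,a}/\hbar)$, so that $\cD(0)=\cH_0$. The potential of $\PP^1_{a,1}$ itself is $\cK_\bt(e^{qp_1/\hbar})$.

Let $s_\nu$ be the Schur functions, written in terms of the power sums $p_m$. By the Gromov--Witten/Hurwitz correspondence \cite{OP} and degeneration, an insertion of $\omega\psi^{n-1}$ multiplies $\cK_\bt(s_\nu)$ by $\hbar^{n-1}\mathbf p_n(\nu)/n!$, where
\begin{equation}\label{GWH}
\mathbf p_n(\nu)=\sum_{i\ge1}\Big((\nu_i-i+\tfrac12)^n-(-i+\tfrac12)^n\Big)+(1-2^{-n})\zeta(-n).
\end{equation}

\subsection{The relative invariants of a cap}

Let $\cN_j$ be the Gaussian term of $I_j(1)$, so that
\[
\cN_j\doteq\Delta(Z_j)\det(Z_j\Lambda^{-1})^{1/2}.
\]
We need the case $m_1=a_j$, $m_2=1$, $x=0$ of \cite[Theorem 2]{AHY}. After integrating over the unitary group and restoring $q$ by homogeneity, it states the following. If $\epsilon_j=1$ and $\bt_j$ is given by \eqref{miwa}, then
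\begin{equation}\label{teardrop}
\cK_{\bt_j}\big(e^{qp_1/\hbar}\big)=I_j\big(e^{qp_1/\hbar}\big)/\cN_j .
\end{equation}
(For $a_j=1$ we have included on both sides the constant $e^{q/\hbar^2}$, which counts maps without marked points.) We upgrade this to arbitrary relative conditions.

\begin{proposition}\label{prop:cap}
For $0\le j\le k$ and every polynomial $f$ we have $\cK_{\bt_j}(f)=I_j(f)/\cN_j$.
\end{proposition}

\begin{proof}
The substitution $\hbar\mapsto-\hbar$, $p_m\mapsto-p_m$ exchanges the cases $\epsilon_j=\pm1$ on both sides. So assume that $\epsilon_j=1$, and drop the index $j$.

The times \eqref{miwa} are linear in $T_m:=\frac1m\Tr Z^{-m}$, and the coefficient of $\omega\psi^{n-1}$ is $\hbar\,n!\,T_{an}$. By \eqref{GWH},
\begin{equation}\label{eigen}
\frac{\partial}{\partial T_{an}}\cK_\bt(s_\nu)=\hbar^n\mathbf p_n(\nu)\,\cK_\bt(s_\nu).
\end{equation}
We will show that $I(s_\nu)/\cN$ is a series in $T$ which satisfies the same equations.

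Consider the one-dimensional transform
\[
\varphi(u)\longmapsto\int\varphi(u)\,u^{z^a/\hbar}e^{-u^a/a\hbar}\,\frac{du}u,
\]
expanded at $u=z$ and divided by its Gaussian term for $\varphi=1$. Call it $\mathcal J$. It sends $u^e$ to $z^e(1+O(z^{-a}))$. Integration by parts gives
\[
\mathcal J\circ\mathcal L=z^a\circ\mathcal J,\qquad\mathcal L:=u^a-\hbar u\partial_u.
\]

Identify $s_\nu$ with the semi-infinite wedge $\bigwedge_{i\ge1}u^{i-\frac12-\nu_i}$, and similarly for $z$. Being unitriangular, $\mathcal J$ induces a map $\widehat{\mathcal J}$ from symmetric functions to power series in $T$. By triangularity, the value of $\widehat{\mathcal J}s_\nu$ at $T_m=\frac1m\Tr Z^{-m}$ is zero if $\ell(\nu)>N$. Otherwise it equals
\[
\det\big((\mathcal Ju^{i-\frac12-\nu_i})(z_l)\big)_{i,l=1}^N\Big/\det\big(z_l^{i-\frac12}\big)_{i,l=1}^N,
\]
where the $z_l$ are the entries of $Z$. By the bialternant formula for Schur functions, this means that
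\[
I(f)/\cN=\widehat{\mathcal J}\big(e^{\hbar^{-1}\partial/\partial p_a}f\big).
\]

We use the standard projective action of differential operators on the wedge space. Multiplication by $u^m$ or $z^m$, with $m>0$, acts as $m\,\partial/\partial p_m$ or $\partial/\partial T_m$ respectively. The operator $(-\hbar u\partial_u)^n$ acts on $s_\nu$ by $\hbar^n\mathbf p_n(\nu)$, up to an additive constant independent of $\nu$. Since
\[
\mathcal L^n=e^{u^a/a\hbar}(-\hbar u\partial_u)^ne^{-u^a/a\hbar},
\]
the vector $e^{\hbar^{-1}\partial/\partial p_a}s_\nu$ is an eigenvector of $\mathcal L^n$ with the same eigenvalue, again up to such a constant. Finally, $\widehat{\mathcal J}$ intertwines the actions of $\mathcal L^n$ and $z^{an}$ up to an additive constant.

Thus $I(s_\nu)/\cN$ satisfies \eqref{eigen} with the eigenvalue $\hbar^n\mathbf p_n(\nu)+c_n$, where $c_n$ does not depend on $\nu$. The coefficient of $q^0$ in \eqref{teardrop} says that $I(1)/\cN=\cK_\bt(1)$, so $c_n=0$. The coefficient of $q^d$ gives
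\[
\sum_{|\nu|=d}\dim\nu\,\big(\cK_\bt(s_\nu)-I(s_\nu)/\cN\big)=0 .
\]
The functions $\mathbf p_n$ separate partitions, so the summands lie in different joint eigenspaces of the operators $\partial/\partial T_{an}$. Hence each of them vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Non-degeneracy was proved in Proposition \ref{prop:fact}. Put
\[
d\mu:=e^{-\Tr\Lambda A/\hbar}\,\widetilde{[dA]}\prod_{j=1}^k[dX_j].
\]
The matrices $X_j$ are invertible at \eqref{saddle}, so every element of $\mathcal R$ can be integrated against $d\mu$. The density of $d\mu$ does not depend on $X$. Hence, by Proposition \ref{prop:div}, the integral $\int\Xi_\tau\,d\mu$ does not depend on $\tau$. Using Lemma \ref{le:ends}, Propositions \ref{prop:fact} and \ref{prop:cap}, and \eqref{degen}, we get
\[
\cD(0)\int e^Sd\mu=\int\Xi_0\,d\mu=\int\Xi_1\,d\mu
\doteq\frac{(I_0\otimes\dots\otimes I_k)(\cH)}{\Delta(\Lambda)^{k+1}}
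=\cD(\bt)\prod_{j=0}^k\frac{\cN_j}{\Delta(\Lambda)} .
\]

At $q=0$ we have $\cD(Z)=1+O(\hbar)$. So the proportionality factor between $\int e^Sd\mu$ and $\cD(Z)$ is the Gaussian term at $q=0$. Its exponent is the critical value, and its power of $\hbar$ is half the number of variables. Therefore
\begin{equation}\label{norm}
\cN=C\,\hbar^{(k+1)N^2/2}\,
\exp\Big(-\frac1\hbar\Tr\Lambda A_0-\frac1\hbar\sum_{j=0}^k\frac{\epsilon_j}{a_j}\Tr\Lambda\Big)
\prod_{j=0}^k\frac{\Delta(Z_j)\det(Z_j\Lambda^{-1})^{1/2}}{\Delta(\Lambda)},
\end{equation}
where $C$ depends only on $N$, the orders $a_j$, and the choice of square roots. \qed

\section{Fano and elliptic orbifold lines}\label{sec:lines}

We now work in the setting of Theorem \ref{t2}. A sheet over $D_0$ is a triangle, a sheet over $F$ is a hexagon, and a sheet over $D_j$, $j\ge1$, is an $a_j$-gon. We call the sheets over $D_0$ \emph{central triangles}, and those over $D_1,D_2,D_3$ \emph{leaves}.

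\subsection{The Gauss--Bonnet formula}

For a convex surface $\Sigma$ let $n_j$ be the number of its corners over $v_j$, and let $m_j$ be the number of its leaves over $D_j$.

\begin{lemma}\label{le:GB}
a) If $e_1+e_2+e_3=1$, then
\[
\chi(\Sigma)=\sum_{j=1}^3\big(n_je_j+m_j(1-a_je_j)\big).
\]

b) The number of central triangles in $\Sigma$ is at most $\sum_j(n_j+a_jm_j)$.
\end{lemma}

\begin{proof}
a) Measure angles in full turns. Over $v_j$ assign the angle $\frac12-e_j$ to the corners $\vx L,\vx R$, and the angle $e_j$ to $\vx I,\vx O$. The angles then add up to $1$ at an interior vertex and to $\frac12$ at a smooth boundary vertex. A corner of $\Sigma$ over $v_j$ has exterior angle $e_j$.

The curvature of a sheet is $1$ minus the sum of its exterior angles. It equals $1-\sum_je_j=0$ for a central triangle, $1-2\sum_j(\frac12-e_j)=0$ for a hexagon, and $1-a_je_j$ for a leaf. The claim is now the combinatorial Gauss--Bonnet formula.

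b) At a vertex $\vx{LI}$ or $\vx{LO}$, exactly one of the two sides of the corner $\vx L$ is free. Since $3$ is odd, this cannot happen at all three corners of a central triangle. So every central triangle has a corner in a vertex of type $\vx L$ or $\vx{LRIO}$. There are at most $\sum_jn_j$ vertices of the first type and at most $\sum_ja_jm_j$ of the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\Sigma$ be connected with non-empty boundary, so that $\chi(\Sigma)\le1$.

a) Since $\kappa>0$, we can choose $0<e_j<1/a_j$ with $e_1+e_2+e_3=1$. Then every $n_j$ and $m_j$ has a positive coefficient in Lemma \ref{le:GB} a). If all of them vanished, then by part b) the surface would have neither central triangles nor leaves. This is impossible, because every vertex contains a corner $\vx L$ or $\vx R$. So $\chi(\Sigma)=1$, and $\Sigma$ is a disk.

The same formula now bounds $n_j$ and $m_j$, and part b) bounds the number of central triangles. Hence the number of vertices is bounded, and so is the number of hexagons. There are therefore only finitely many $\Sigma$.

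b) Take $e_j=1/a_j$. Then $\chi(\Sigma)=\sum_jn_j/a_j$. Thus $\Sigma$ is either a disk with $\sum_jn_j/a_j=1$, or an annulus without corners. The disks give $W/\hbar$, and the annuli give $S_1$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Give each sheet the metric of a regular polygon with unit sides. This makes $\PP^1_{3,3,3}$ a flat orbifold in which $\gamma$ is a closed geodesic of length $6$. The preimage of $\gamma$ in the plane consists of three families of parallel lines, which cut out the tiling by triangles and hexagons. The central triangles all point in one direction and the leaves in the opposite one. In particular, parallel lines have the same orientation.

A convex disk has three corners, and it lifts to an equilateral triangle. Along $\gamma$ the edges of $\partial D_0$ alternate with the edges of the leaves. A side of a positive triangle begins and ends with an edge of $\partial D_0$. It therefore has length $2n-1$ for some $n\ge1$, and it leads from $v_j$ to $v_{j+n}$. A side of a negative triangle begins and ends with an edge of a leaf. It has length $1-2n$ for some $n\le0$, and it again leads from $v_j$ to $v_{j+n}$.

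In both cases the triangle contains $n(n-1)/2$ hexagons. The sign of a negative triangle is $-(-1)^3=1$. Triangles with a marked corner are classified by the pairs $(n,j)$ and have no automorphisms. Forgetting the marking gives the factor $\frac13$ and the stated formula for $W$.

A convex annulus is the quotient of a strip between two parallel lines. It has one positive and one negative boundary circle, and both cover $\gamma$ with the same degree $l\geq1$. It is determined by $l$ and by the number $m\ge1$ of rows in the strip. It contains $3lm$ hexagons and has $l$ automorphisms. Hence
\[
S_1=-\sum_{l,m\ge1}\frac{q^{3lm}}l\Tr e^{lA}\,\Tr e^{-lA}
=\sum_{m\ge1}\log\det\big(1-q^{3m}e^A\otimes e^{-A}\big).
\]
It remains to apply Theorem \ref{t1}. \qed

\section{Examples and further comments}

In the first three examples we take $k=1$, so that $\gamma$ is a figure eight, $X=X_1$, and $E=e^{A/2}$. The third orbifold point lies in the outer face. The resulting two-matrix models generate the twisted descendants at the other two points. In each case the sheets are regular polygons in a metric of constant curvature for which $\gamma$ is a geodesic, and the convex surfaces are listed as in the proof of Theorem \ref{t3}.

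\medskip
1) For $\PP^1_{3,3,3}$ the tiling is the same as above, but a hexagon now has degree $3$. The factor $e^{S_1}$ is unchanged, and in an eigenbasis of $A$ we have
\[
W=\frac13\sum_{i,j,l}\theta(\alpha_i+\alpha_j+\alpha_l)\,X_{ij}X_{jl}X_{li},\qquad
\theta(\alpha):=\sum_{n\in\ZZ}q^{3n(n-1)/2}e^{(n-\frac12)\alpha}.
\]
This is an elliptic counterpart of Kontsevich's cubic potential.

The genus $0$ invariants with one or two twisted insertions vanish for dimension reasons. So, by Theorem \ref{t1}, the Gaussian term of the full integral does not depend on $q$. For $N=1$ this statement is Jacobi's identity
\[
\sum_{n\ge0}(-1)^n(2n+1)q^{3n(n+1)/2}=\prod_{m\ge1}(1-q^{3m})^3 .
\]

\medskip
2) For $\PP^1_{2,4,4}$ take $a_0=a_1=4$. The preimage of $\gamma$ is a square grid in which neighboring parallel lines have opposite orientations. The convex disks are rectangles with odd sides. We get
\begin{align*}
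W&=\frac14\sum_{m,n>0\text{ odd}}q^{mn-1}\Tr\Big((XE^mXE^n)^2-(XE^{-m}XE^{-n})^2\Big),\\
e^{S_1}&=\frac{\prod_{m>0\text{ even}}\det(1-q^{2m}e^A\otimes e^{-A})}
{\prod_{m>0\text{ odd}}\sqrt{\det(1-q^{2m}e^A\otimes e^{A})\det(1-q^{2m}e^{-A}\otimes e^{-A})}} .
\end{align*}
The square root is an elliptic analog of the one in the measure of \cite{AM}. For $N=1$ the check made in 1) becomes Legendre's identity
\[
\sum_{n\ge0}\sigma_1(2n+1)q^{2n}=\prod_{m\ge1}\Big(\frac{1-q^{4m}}{1-q^{4m-2}}\Big)^4 .
\]

\medskip
3) For the line $\PP^1_{2,3,3}$, of type $E_6$, take $a_0=a_1=3$. The preimage of $\gamma$ in the sphere consists of the four great circles of the cuboctahedron. The convex surfaces are triangles, lunes, and hemispheres. Thus $S=W/\hbar$ with
\[
W=\Tr\Big(\frac{(XE)^3+(XE^{-1})^3}3+q^2\,\frac{(XE^3)^2-(XE^{-3})^2}2+q^6\,\frac{E^6-E^{-6}}3\Big).
\]

\medskip
4) For an elliptic orbifold line, the dimension constraint used in 1) shows that the descendant invariants of twisted classes coincide with the ancestor invariants. By the mirror theorems of \cite{MR,KS}, the models of Theorem \ref{t2} b) therefore also compute the corresponding Saito--Givental invariants of the three simple elliptic singularities, expanded at a cusp.

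\medskip
5) Descendants of the unit, and of odd classes when $\cX$ has positive genus, do not appear in \eqref{miwa}. The former are governed by the Virasoro constraints, for which see \cite{HJ}. Our identities are identities of formal series, and we make no claim about global integration cycles.

\end{document}
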